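\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\reach}{Reach}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Optimal rates for the Voronoi-based estimation of Minkowski tensors, and an extension to polyconvex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Voronoi-based estimator of Hug, Kiderlen and Svane approximates the Minkowski tensors of a set of positive reach from a sample at Hausdorff distance $\eps$, with a known error bound of order $\sqrt\eps$. We show that the error is $O(\eps)$ for tensors of every rank. For local tensors and test functions of smoothness $\alpha\le2$, the sharp exponent is $\alpha/2$. We then construct an estimator of all Minkowski tensors that is multigrid convergent for all topologically regular polyconvex sets. Its rate is linear for unions of polytopes and for transversal unions. No estimator has a better rate on polytopes, none has a rate valid for all polyconvex sets, and none converges for all unions of sets of positive reach.
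\end{abstract}

\section{Introduction}
The Minkowski tensors $\Phi_k^{r,s}(K)$ of a compact set $K\subseteq\R^d$ are the moments of its support measures. In rank zero they are the intrinsic volumes. In higher rank they record position and anisotropy, which explains their use in the analysis of spatial structure; see \cite{HKP} and its references. In practice one only knows a finite set $K_0$ that is close to $K$ in the Hausdorff metric $d_H$. The standard example is a digital image $K\cap a\La$, where $\La$ is a lattice and $a>0$. An estimator based on this image is \emph{multigrid convergent} for a class of sets if, for each set in the class, it tends to the true value as $a\to0_+$.

Estimators that count local pixel configurations generally lack this property \cite{Svane}. Building on \cite{CCM,MOG}, Hug, Kiderlen and Svane \cite{HKS} introduced the \emph{Voronoi tensor measures} $\V_R^{r,s}(K;\cdot)$. Their main theorem states that these measures are $\frac12$-H\"older continuous in $K$ for the bounded Lipschitz metric. For sets of positive reach, this gives estimators of all Minkowski tensors with error $O(d_H(K,K_0)^{1/2})$, and with linear error if $r=s=0$. Later work has enlarged the class of sets for particular functionals. Hug, Klatt and Pabst \cite{HKP} estimate the tensors with $k=d-1$ for finite unions of sets of positive reach. Cohen-Steiner and Commaret \cite{CSC} obtain a linear rate for the intrinsic volumes under weak regularity conditions, by means of persistent homology.

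The purpose of this paper is to find the true rate for all tensors, and to determine how far the assumption of positive reach can be relaxed.

Our first result (Theorem \ref{main}) holds for arbitrary compact sets in a fixed ball. For test functions $f$ with H\"older norm $|f|_\alpha$, we have
\[
|\V_R^{r,s}(K;f)-\V_R^{r,s}(K_0;f)|\le C\,|f|_\alpha\,d_H(K,K_0)^{\alpha/2},\qquad 0<\alpha\le2,
\]
and each exponent is best possible. The case $\alpha=1$ is \cite[Theorem 4.1]{HKS}. The case $\alpha=2$ shows that the estimator of \cite{HKS}, without any change, converges linearly for every Minkowski tensor. The earlier proof passes through the $L^1$-distance of the metric projections, which can really be of order $d_H^{1/2}$. We integrate by parts instead.

Our second result concerns a class of unions that contains all \emph{polyconvex} sets (finite unions of convex bodies) and all transversal unions of sets of positive reach. Multigrid convergent estimation for polyconvex sets is proposed in \cite[Section 6]{HKS} and left open there. We write every Minkowski tensor as a finite sum of weighted integrals of Euler characteristics, and then replace these by the persistent Euler characteristics of \cite{CSC}. The error is bounded by a geometric modulus $\theta_K$ that always tends to zero and is linear under mild conditions (Theorem \ref{unionest}). The support measures of unions satisfy a corresponding stability estimate with exponent $\alpha/2$ (Theorem \ref{unionstab}).

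Finally, we prove lower bounds for arbitrary estimators (Theorem \ref{lower}). The linear rate cannot be improved, it cannot hold for all polyconvex sets, and convergence itself cannot hold for all unions of sets of positive reach.

Section \ref{mink} collects the background and introduces our class of unions. The estimators are constructed in Section \ref{constr} and analysed in Section \ref{conv}. Section \ref{DI} treats digital images, and Section \ref{known} compares the results with earlier work.

\section{Minkowski tensors}\label{mink}
Let $d\ge2$. We write $B(x,b)$ for a closed ball, $\Ha^k$ for Hausdorff measure, $\kappa_j$ for the volume of the unit ball in $\R^j$, and $\omega_j=j\kappa_j$. Let $\mathcal C^d$ be the family of nonempty compact subsets of $\R^d$. For $K\in\mathcal C^d$, let $d_K$ be the distance function and $K^t=\{d_K\le t\}$. The metric projection $p_K$ is defined almost everywhere, and $u_K(x)=(x-p_K(x))/d_K(x)$ for $x\notin K$. The function
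\[
v_K(x)=\tfrac12\big(|x|^2-d_K(x)^2\big)=\max_{y\in K}\big(\langle x,y\rangle-\tfrac12|y|^2\big)
\]
is convex, and $\nabla v_K=p_K$ almost everywhere \cite{CCM}. It is $\rho$-Lipschitz if $K\subseteq B(0,\rho)$.

We use the classical inequality $\Ha^d(K^{\lambda t})\le\lambda^d\Ha^d(K^t)$ for $\lambda\ge1$, $t>0$. For finite $K$ it holds because each Voronoi cell is star-shaped about its site, and the general case follows by approximation. Consequently, if $K\subseteq B(0,\rho)$ and $0<t_1\le t\le t'\le t_2$, then
\begin{equation}\label{shell}
\Ha^d(K^{t'}\setminus K^t)\le C(d,\rho,t_1,t_2)\,(t'-t).
\end{equation}

The \emph{reach} of $A\in\mathcal C^d$ is the supremum of all $t$ such that each point of $A^t$ has a unique nearest point in $A$. If $\reach(A)\ge q>0$, then by \cite[Theorem 4.8]{Fed}:
\begin{itemize}
\item[(R1)] $\langle x-p_A(x),y-p_A(x)\rangle\le d_A(x)|y-p_A(x)|^2/(2q)$ for $y\in A$, $d_A(x)<q$;
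\item[(R2)] $p_A$ is $2$-Lipschitz on $A^{q/2}$;
\item[(R3)] if $|u|=1$ and $p_A(y+tu)=y$ for some $t>0$, then this holds for all $t\in[0,q)$.
\end{itemize}
The normal cone $\Nor(A,y)$ consists of $0$ and the positive multiples of the vectors $u$ in (R3).

The \emph{support measures} $\Lambda_0(A;\cdot),\dots,\Lambda_{d-1}(A;\cdot)$ are the finite signed measures on $\Sigma=\R^d\times S^{d-1}$ determined by the local Steiner formula \cite{HLW,RZ}. For $R<\reach(A)$ and bounded Borel functions $G$, it reads
\begin{equation}\label{steiner}
\int_{A^R\setminus A}G(p_A,u_A,d_A)\,dx=\sum_{l=0}^{d-1}\omega_{d-l}\int_0^R t^{d-l-1}\int_\Sigma G(y,u,t)\,\Lambda_l(A;d(y,u))\,dt .
\end{equation}
We write $\Lambda_k(A;f)$ for the integral of $f$, and similarly for other measures. For $k<d$ and integers $r,s\ge0$, the \emph{local Minkowski tensors} are
\[
\Phi_k^{r,s}(A;f)=\frac1{r!s!}\frac{\omega_{d-k}}{\omega_{d-k+s}}\int_\Sigma f(y,u)\,y^ru^s\,\Lambda_k(A;d(y,u)),
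\]
where $y^ru^s$ is the symmetric tensor product. For $f$ depending only on $y$, we put $\Phi_d^{r,0}(A;f)=\frac1{r!}\int_Af(y)y^r\,dy$ and $\Phi_d^{r,s}=0$ for $s\ge1$. The \emph{Minkowski tensors} are $\Phi_k^{r,s}(A)=\Phi_k^{r,s}(A;1)$. The choice of a norm on tensors only affects constants.

We now turn to unions. Let $K=K_1\cup\dots\cup K_m$ with $K_i\in\mathcal C^d$. For nonempty $I\subseteq\{1,\dots,m\}$, put
\[
K_I(t)=\bigcap_{i\in I}K_i^t,\qquad K_I=K_I(0).
\]
Let $q>0$ and $0<t_0\le1$. We call the union \emph{$(q,t_0)$-admissible} if, for each $I$, either $K_I(t_0)=\emptyset$, or $K_I\ne\emptyset$ and $\reach(K_I(t))\ge q$ for all $t\in[0,t_0]$. The support measures are then defined by
\[
\Lambda_k(K;\cdot)=\sum_I(-1)^{|I|-1}\Lambda_k(K_I;\cdot),
\]
independently of the representation \cite[Chapter 5]{RZ}. The Minkowski tensors are extended in the same way. The \emph{modulus} of the representation is
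\[
\theta_K(t)=\max\{d_H(K_I(t),K_I)\mid K_I\ne\emptyset\},\qquad 0\le t\le t_0 .
\]
It is nondecreasing and satisfies $\theta_K(t)\ge t$. By compactness, $\theta_K(t)\to0$ as $t\to0_+$.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[(a)] If the $K_i$ are convex, then there is a $t_0$ such that the union is $(q,t_0)$-admissible for every $q$, and $\theta_K(\lambda t)\le\lambda\theta_K(t)$ for $\lambda\ge1$. If all $K_i$ are polytopes, or if every nonempty $K_I$ has interior points, then $\theta_K(t)=O(t)$.
\item[(b)] Suppose that the $K_i$ have positive reach and are \emph{transversal}: if $y\in K_I$, $n_i\in\Nor(K_i,y)$ and $\sum_{i\in I}n_i=0$, then all $n_i$ vanish. Then the union is $(q,t_0)$-admissible for some $q,t_0$, and $\theta_K(t)=O(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The sets $K_I(t)$ are convex, and by compactness they are empty for small $t$ if $K_I$ is empty. Let $x\in K_I(\lambda t)$ and $y=p_{K_I}(x)$. Then $y+(x-y)/\lambda$ lies in $K_I(t)$ and has distance $|x-y|/\lambda$ from $K_I$. This gives the inequality.

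For polytopes, Hoffman's error bound \cite{Hoffman} gives $d_{K_I}\le C\max_{i\in I}d_{K_i}$. If instead $B(z,b)\subseteq K_I$, then $K_i^t-z\subseteq(1+t/b)(K_i-z)$ for $i\in I$, and hence $K_I(t)-z\subseteq(1+t/b)(K_I-z)$.

(b) We use \cite[Theorem 4.10]{Fed}. It concerns intersecting compact sets $A,A'$ of reach greater than $b$ whose normals at common points satisfy $|n+n'|\ge c(|n|+|n'|)$, with $0<c\le1$. It states that $\reach(A\cap A')\ge cb/2$, that the normal cones of $A\cap A'$ are the sums of those of $A$ and $A'$, and that $d_{A\cap A'}\le(2/c)(d_A+d_{A'})$ near $A\cap A'$.

Normal bundles of sets of positive reach are closed. By compactness there are thus $c,t_0>0$ such that $|\sum_{i\in I}n_i|\ge c\sum_{i\in I}|n_i|$ whenever $n_i\in\Nor(K_i,y_i)$ and the points $y_i\in K_i$ have mutual distances at most $2t_0$. For small $t$ we have $\reach(K_i^t)\ge\reach(K_i)-t$ and $\Nor(K_i^t,x)\subseteq\Nor(K_i,p_{K_i}(x))$. Induction on $|I|$ now bounds $\reach(K_I(t))$ from below, uniformly in small $t$. For $t=0$ it also gives $d_{K_I}\le C\sum_{i\in I}d_{K_i}$ near $K_I$.
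\end{proof}

\section{Construction of the estimators}\label{constr}

\subsection{The Voronoi tensor measures}
We recall the construction of \cite[Section 3]{HKS}. For $K\in\mathcal C^d$ and $R>0$, define tensor-valued measures on $\R^d$ and on $\Sigma$ by
\begin{align*}
\V_R^{r,s}(K;f)&=\int_{K^R}f(p_K(x))\,p_K(x)^r(x-p_K(x))^s\,dx,\\
\overline\V_R^{r,s}(K;f)&=\int_{K^R\setminus K^{R/2}}f(p_K(x),u_K(x))\,p_K(x)^r(x-p_K(x))^s\,dx.
\end{align*}
For finite $K$, these are sums of integrals over truncated Voronoi cells. If $R<\reach(K)$, then \eqref{steiner} gives
\[
\V_R^{r,s}(K;\cdot)=r!s!\sum_{k=0}^d\kappa_{k+s}R^{k+s}\,\Phi_{d-k}^{r,s}(K;\cdot).
\]
Fix radii $0<R_0<\dots<R_d<\reach(K)$. Solving the resulting Vandermonde system gives $\Phi_k^{r,s}(K;\cdot)=\sum_lc_{kl}\V_{R_l}^{r,s}(K;\cdot)$, with coefficients that do not depend on $K$. The estimator of \cite{HKS} is
\[
\hat\Phi_k^{r,s}(K_0;\cdot)=\sum_lc_{kl}\V_{R_l}^{r,s}(K_0;\cdot),\qquad\hat\Phi_k^{r,s}(K_0)=\hat\Phi_k^{r,s}(K_0;1).
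\]
For $k<d$, the same procedure applied to $\overline\V_{R_1}^{r,s},\dots,\overline\V_{R_d}^{r,s}$ gives an estimator $\overline\Phi_k^{r,s}(K_0;\cdot)$ for test functions on $\Sigma$.

\subsection{Minkowski tensors as integrals over Minkowski sums}
The Voronoi tensor measures are not additive on unions, so we need another representation. Fix $q>0$. A \emph{test body} is an intersection of a nonempty family of closed balls with radii less than $q$. The following proposition is related to the representation of smooth translation invariant valuations by finitely many mixed volumes \cite{Knoerr}. Here the construction is explicit.

\begin{proposition}\label{crofton}
Let $k\in\{0,\dots,d\}$ and $r,s\ge0$. There are test bodies $L_1,\dots,L_N$, each a parallel set of a convex body at positive distance, and tensor-valued polynomials $P_1,\dots,P_N$ such that
\begin{equation}\label{rep}
\Phi_k^{r,s}(A)=\sum_{j=1}^N\int_{A+L_j}P_j(x)\,dx
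\end{equation}
for all $A\in\mathcal C^d$ with $\reach(A)\ge q$.
\end{proposition}

\begin{proof}
Let $\phi$ be a smooth function on $S^{d-1}$, extended positively homogeneously of degree one. The map $\Xi(z)=|z|\nabla\phi(z)$, with $\Xi(0)=0$, is Lipschitz. Choose $\tau_0>0$ such that $\tau_0\Lip(\Xi)\le\frac16$ and both functions $\frac12|z|\pm\tau_0\phi(z)$ are convex.

For $0<R\le q/2$ and $0\le\tau\le\tau_0$, let $L$ be the convex body with support function $h(z)=R(|z|+\tau\phi(z))$. The origin is an interior point of $L$, since $\tau|\phi|\le\frac16$ on $S^{d-1}$. By the choice of $\tau_0$, there are convex bodies $L',L''$ with
\[
L=L'+B(0,R/2),\qquad L+L''=B(0,3R/2).
\]
Hence $L=\bigcap_{z\in L''}B(-z,3R/2)$ is a test body of the required kind.

On $A^R$, put $X(x)=\Xi(x-p_A(x))$ and $G(x)=x+\tau X(x)$. By (R2), $\Lip(\tau X)\le\frac12$. So $G$ is injective and Lipschitz, with positive Jacobian. It fixes $A$, and
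\[
G(y+tRu)=y+t\nabla h(u)\qquad\text{if }|u|=1,\quad 0<t\le1,\quad p_A(y+tRu)=y.
\]
Since $\nabla h(u)$ is the boundary point of $L$ with outer normal $u$, we get $G(A^R)\subseteq A+L$.

Conversely, let $x\in(A+L)\setminus A$, and let $t\in(0,1]$ be minimal with $x\in A+tL$. Then the interior of $x-tL$ misses $A$, and $x=y+t\nabla h(u)$ for some $y\in A$ and $u\in S^{d-1}$. The set $x-tL$ contains the ball $B(y+tRu/2,tR/2)$. By (R3), $p_A(y+tRu)=y$, so $x=G(y+tRu)$. Thus $G(A^R)=A+L$.

For a polynomial $g$, the area formula shows that
\[
W(\tau):=\int_{A+L}g\,dx=\int_{A^R}g(x+\tau X)\det(\mathrm{Id}+\tau DX)\,dx
\]
is a polynomial in $\tau$ of degree at most $d+\deg g$. Its derivative at zero is $\int_{A^R}\dv(gX)\,dx$. We integrate by parts against $\min\{1,(R-d_A)_+/\eta\}$ and use $\langle X,u_A\rangle=d_A\,\phi(u_A)$. With \eqref{steiner}, this gives
\begin{align*}
W'(0)&=\lim_{\eta\to0_+}\frac1\eta\int_{A^R\setminus A^{R-\eta}}g\,d_A\,\phi(u_A)\,dx\\
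&=\sum_{l=0}^{d-1}\omega_{d-l}R^{d-l}\int_\Sigma g(y+Ru)\phi(u)\,\Lambda_l(A;d(y,u)).
\end{align*}
By Lagrange interpolation, $W'(0)$ is a linear combination of finitely many values $W(\tau_i)$, with nodes and coefficients independent of $A$.

Every polynomial $f(y,u)=f((y+Ru)-Ru,u)$ is a finite sum of products $g(y+Ru)\phi(u)$. Therefore $\sum_l\omega_{d-l}R^{d-l}\Lambda_l(A;f)$ has the form of the right side of \eqref{rep}. Using $d$ different radii $R$ and inverting the Vandermonde matrix, we see that each $\Lambda_k(A;f)$ has this form. Applied to the coordinates of $y^ru^s$, this proves \eqref{rep} for $k<d$. For $k=d$, note that by \eqref{steiner} we have $\int_Ag=\int_{A+B(0,R)}g-\sum_l\Lambda_l(A;f_l)$, with polynomials $f_l$ that do not depend on $A$.
\end{proof}

\subsection{An estimator for unions}
Let $H^*$ denote \v Cech cohomology with rational coefficients, and let $\chi$ be the associated Euler characteristic. The next lemma is known; compare \cite{AL}. We include the short proof.

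\begin{lemma}\label{contract}
If $\reach(A)\ge q$ and $M$ is a test body, then $A\cap M$ is empty or contractible.
\end{lemma}

\begin{proof}
Let $y_0,y_1\in A\cap B(c,b)$ with $b<q$. Put $z=(1-t)y_0+ty_1$ and $\sigma^2=t(1-t)|y_0-y_1|^2$, where $0\le t\le1$ and $\sigma\ge0$. For every point $w$,
\[
(1-t)|y_0-w|^2+t|y_1-w|^2=|z-w|^2+\sigma^2 .
\]
Taking $w=c$ and $w=z$ gives $|z-c|^2+\sigma^2\le b^2$ and $\eta:=d_A(z)\le\sigma\le b$. Averaging (R1) over $y_0,y_1$ gives $2q\eta\le\eta^2+\sigma^2$. Hence $|z-c|^2\le(b-\eta)^2$, so that $p_A(z)\in B(c,b)$. It follows that $(y_0,t)\mapsto p_A((1-t)y_0+ty_1)$ contracts $A\cap M$ to any given $y_1\in A\cap M$.
\end{proof}

Let $K$ be a $(q,t_0)$-admissible union of $m$ sets, and let $0\le t\le t_0$. We call a test body $M$ \emph{$t$-stable} for $K$ if, for every $I$, it meets $K_I$ whenever it meets $K_I(t)$.

\begin{lemma}\label{nerve}
For every test body $M$, we have $\dim H^*(K^t\cap M)<2^m$ and
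\[
\chi(K\cap M)=\sum_I(-1)^{|I|-1}\mathbf 1\{K_I\cap M\ne\emptyset\}.
\]
If $M$ is $t$-stable, then the restriction $H^*(K^{t'}\cap M)\to H^*(K\cap M)$ is an isomorphism for all $t'\in[0,t]$.
\end{lemma}

\begin{proof}
By Lemma \ref{contract}, all intersections of the compact sets $X_i=K_i^t\cap M$ are empty or contractible. We argue by induction on $m$ for families with this property. Apply the Mayer--Vietoris sequence to $X_1\cup\dots\cup X_{m-1}$ and $X_m$. Their intersection is the union of the $m-1$ sets $X_i\cap X_m$, which again have the property. This gives the bound $2^m-1$ for the dimension and, for $t=0$, the formula for $\chi$. In the stable case, each inclusion $K_I\cap M\subseteq K_I(t')\cap M$ induces an isomorphism. The same induction, with the five lemma, gives the last claim.
\end{proof}

Since $x\in K_I+L_j$ if and only if $K_I$ meets $x-L_j$, Proposition \ref{crofton} and Lemma \ref{nerve} yield
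\begin{equation}\label{repunion}
\Phi_k^{r,s}(K)=\sum_{j=1}^N\int_{\R^d}\chi\big(K\cap(x-L_j)\big)P_j(x)\,dx .
\end{equation}
For a finite set $K_0$ and $\eps>0$, we follow \cite{CSC} and consider the persistent Euler characteristic
\[
\chi_\eps(K_0;M)=\sum_{\ell\ge0}(-1)^\ell\operatorname{rank}\big(H^\ell(K_0^{3\eps}\cap M)\to H^\ell(K_0^\eps\cap M)\big).
\]
Our estimator is
\begin{equation}\label{Psi}
\Psi_{k,\eps}^{r,s}(K_0)=\sum_{j=1}^N\int_{\R^d}\chi_\eps(K_0;x-L_j)\,P_j(x)\,dx .
\end{equation}
It does not use $m$ or the representation of $K$. For polyconvex sets, any value of $q$ may be chosen.

This estimator is again Voronoi-based. If $V_z$ denotes the closed Voronoi cell of $z\in K_0$, then $K_0^t\cap M$ is the union of the convex sets $V_z\cap B(z,t)\cap M$. By the functorial nerve theorem \cite{BKRR}, $\chi_\eps(K_0;M)$ is determined by the nerves of these covers for $t=\eps$ and $t=3\eps$. For $M=x-L_j$, the nerves depend only on which of the finitely many convex bodies $L_j+\bigcap_{z\in S}(V_z\cap B(z,t))$, $S\subseteq K_0$, contain $x$. So \eqref{Psi} is a finite sum of integrals of polynomials over bounded Borel sets.

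\section{Convergence properties}\label{conv}
For a function $f$ on a Euclidean space, let $[f]_\beta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\beta$ and
\[
|f|_\alpha=\begin{cases}|f|_\infty+[f]_\alpha,&0<\alpha\le1,\\ |f|_\infty+|\nabla f|_\infty+[\nabla f]_{\alpha-1},&1<\alpha\le2.\end{cases}
\]
For scalar or tensor-valued measures, put
\[
d_\alpha(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|\mid|f|_\alpha\le1\}.
\]
On $\Sigma$ we use restrictions of functions on $\R^{2d}$. Thus $d_1$ is the bounded Lipschitz metric. Throughout, $0<\alpha\le2$, and constants may depend on $d$ and $\alpha$.

\subsection{The convergence theorem}
The basic estimate is an integration by parts in the spirit of the Chern--Levine--Nirenberg inequalities \cite{CLN}.

\begin{lemma}\label{key}
Let $\psi:\R^d\to[0,1]$ be Lipschitz with support in $D=B(0,b)$. Let $v=v^+-v^-$ and $w=w^+-w^-$, where $v^\pm,w^\pm$ are convex and $\lambda$-Lipschitz on $B(0,b+1)$. Suppose that $|v-w|\le\delta$ on $B(0,b+1)$. Then, for every $F:\R^d\times\R^d\to\R$ with $|F|_\alpha<\infty$,
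\[
\Big|\int\psi\,\big(F(x,\nabla v)-F(x,\nabla w)\big)\,dx\Big|\le C(b)\Big(1+\lambda+\int|\nabla\psi|\Big)|F|_\alpha\,\delta^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
First let $F=F(x,y)$ be smooth and $\alpha=2$. Mollifying $v^\pm,w^\pm$ preserves the hypotheses on $D$, and the gradients converge boundedly almost everywhere. So we may assume that these four functions are smooth. With $v_t=w+t(v-w)$, the integral equals
\begin{multline*}
\int_0^1\!\!\int\psi\,\langle\nabla_yF(x,\nabla v_t),\nabla(v-w)\rangle\,dx\,dt\\
=-\int_0^1\!\!\int(v-w)\dv\big(\psi\,\nabla_yF(x,\nabla v_t)\big)\,dx\,dt .
\end{multline*}
Put $V=v^++v^-+w^++w^-$. We have $|\operatorname{tr}(SP)|\le\|S\|\operatorname{tr}P$ for positive semidefinite $P$. Hence the divergence is bounded in absolute value by $|F|_2(|\nabla\psi|+d+\Delta V)$ on $D$. The divergence theorem gives $\int_D\Delta V\le4\lambda\,\Ha^{d-1}(\partial D)$, which settles this case.

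In general we may assume that $0<\delta\le1$, as the claim is trivial otherwise. Convolution with an even mollifier at scale $\eta=\sqrt\delta$ gives a smooth $F_\eta$ with
\[
|F-F_\eta|_\infty\le C\eta^\alpha|F|_\alpha,\qquad|F_\eta|_2\le C\eta^{\alpha-2}|F|_\alpha .
\]
Apply the first case to $F_\eta$ and bound the remainder by its supremum.
\end{proof}

\begin{thm}\label{main}
Let $R,\rho>0$ and $r,s\ge0$. There is a constant $C=C(R,\rho,r,s)$ such that, for all $K,K_0\in\mathcal C^d$ contained in $B(0,\rho)$,
\[
d_\alpha\big(\V_R^{r,s}(K;\cdot),\V_R^{r,s}(K_0;\cdot)\big)\le C\,d_H(K,K_0)^{\alpha/2}.
\]
The same holds for $\overline\V_R^{r,s}$.
\end{thm}

\begin{proof}
Put $\delta=d_H(K,K_0)$ and $J_R(K;F)=\int_{K^R}F(x,p_K(x))\,dx$. We claim that
\begin{equation}\label{J}
|J_R(K;F)-J_R(K_0;F)|\le C(R,\rho)\,|F|_\alpha\,\delta^{\alpha/2}.
\end{equation}
Both terms are bounded by $C|F|_\infty$, so we may assume that $0<\delta\le\min\{1,R/2\}$. Let $\psi=\min\{1,(R-d_K)_+/\delta\}$. The functions $\psi$, $\mathbf 1_{K^R}$ and $\mathbf 1_{K_0^R}$ agree outside $K^{R+\delta}\setminus K^{R-\delta}$, and this set has volume at most $C\delta$ by \eqref{shell}. In particular, $\int|\nabla\psi|\le C$. Up to an error of at most $C|F|_\infty\delta$, the difference in \eqref{J} therefore equals
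\[
\int\psi\,\big(F(x,\nabla v_K)-F(x,\nabla v_{K_0})\big)\,dx .
\]
On $B(0,\rho+R+1)$ we have $|v_K-v_{K_0}|=\frac12|d_K^2-d_{K_0}^2|\le C\delta$. Lemma \ref{key} now gives \eqref{J}.

Let $\xi$ be a smooth function with compact support that equals $1$ on $B(0,\rho+R)\times B(0,\rho)$. For $\V_R^{r,s}$, apply \eqref{J} to the coordinates of $\xi(x,y)f(y)y^r(x-y)^s$. For $\overline\V_R^{r,s}$, apply \eqref{J} with the radii $R$ and $R/2$ to the coordinates of
\[
\xi(x,y)\,\zeta(|x-y|)\,f\Big(y,\frac{x-y}{|x-y|}\Big)\,y^r(x-y)^s,
\]
where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ on $[R/2,R]$, and subtract. In both cases $|F|_\alpha\le C|f|_\alpha$.
\end{proof}

The estimators $\hat\Phi_k^{r,s}$ and $\overline\Phi_k^{r,s}$ are fixed linear combinations of these measures, and the constant function $1$ has $|1|_2=1$. This gives the following result.

\begin{corollary}\label{cor}
Let $K,K_0\in\mathcal C^d$ be contained in $B(0,\rho)$, and let $0<R_0<\dots<R_d<\reach(K)$. With a constant $C=C(R_0,\dots,R_d,\rho,r,s)$, we have
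\[
|\hat\Phi_k^{r,s}(K_0)-\Phi_k^{r,s}(K)|\le C\,d_H(K,K_0)
\]
for all $k\in\{0,\dots,d\}$. The local estimators $\hat\Phi_k^{r,s}(K_0;\cdot)$ and $\overline\Phi_k^{r,s}(K_0;\cdot)$ have error at most $C\,d_H(K,K_0)^{\alpha/2}$ in the metric $d_\alpha$.
\end{corollary}

\subsection{Convergence for unions}
\begin{thm}\label{unionest}
Let $K\subseteq B(0,\rho)$ be a $(q,t_0)$-admissible union of $m$ sets. Let $K_0$ be finite with $d_H(K,K_0)\le\eps\le t_0/4$, where $\eps>0$. Then, for all $k\in\{0,\dots,d\}$,
\[
|\Psi_{k,\eps}^{r,s}(K_0)-\Phi_k^{r,s}(K)|\le C(q,\rho,m,r,s)\,\theta_K(4\eps).
\]
In particular, the error tends to zero with $\eps$ for every polyconvex set. It is $O(\eps)$ for unions of polytopes and for transversal unions of sets of positive reach.
\end{thm}

\begin{proof}
Intersect the chain
\[
K\subseteq K_0^\eps\subseteq K^{2\eps}\subseteq K_0^{3\eps}\subseteq K^{4\eps}
\]
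with a test body $M$. The map in the definition of $\chi_\eps(K_0;M)$ factors through $H^\ell(K^{2\eps}\cap M)$. So its rank is at most the dimension of this space, and $|\chi_\eps(K_0;M)|<2^m$ by Lemma \ref{nerve}. Also $|\chi(K\cap M)|<2^m$.

Suppose that $M$ is $4\eps$-stable. Then the upper bound for the rank equals $\dim H^\ell(K\cap M)$. This number is also a lower bound, because the isomorphism $H^\ell(K^{4\eps}\cap M)\to H^\ell(K\cap M)$ factors through the map in question. Hence $\chi_\eps(K_0;M)=\chi(K\cap M)$.

If $x-L_j$ is not $4\eps$-stable, then $x$ lies in $(K_I(4\eps)+L_j)\setminus(K_I+L_j)$ for some $I$ with $K_I\neq\emptyset$. Write $L_j=L_j'+B(0,\sigma)$ with $\sigma>0$, and put $Z=K_I+L_j'$ and $\theta=\theta_K(4\eps)\le2\rho+1$. Then $x\in Z^{\sigma+\theta}\setminus Z^\sigma$. This set lies in a fixed ball, on which $P_j$ is bounded, and it has volume at most $C\theta$ by \eqref{shell}. Comparing \eqref{repunion} with \eqref{Psi} proves the bound. The last assertions follow from Proposition \ref{examples}.
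\end{proof}

Next we treat the support measures of unions. The pieces of two nearby unions need not correspond to each other. We therefore match their distance functions pointwise, by sorting. The averaging of Euler characteristics over radii is borrowed from \cite{CSC}.

\begin{thm}\label{unionstab}
Let $K,K'\subseteq B(0,\rho)$ be $(q,t_0)$-admissible unions of at most $m$ sets each, with $d_H(K,K')\le\eps\le t_0/2$. Then, for $k<d$,
\[
d_\alpha\big(\Lambda_k(K;\cdot),\Lambda_k(K';\cdot)\big)\le C(q,\rho,m)\,\big(\theta_K(2\eps)+\theta_{K'}(2\eps)\big)^{\alpha/2}.
\]
\end{thm}

\begin{proof}
Put $R=q/2$ and $\theta=\theta_K(2\eps)+\theta_{K'}(2\eps)$. Let $M$ be a test body that is $2\eps$-stable for both unions. The chain $K\subseteq(K')^\eps\subseteq K^{2\eps}$ and Lemma \ref{nerve} give $\dim H^\ell(K\cap M)\le\dim H^\ell(K'\cap M)$ for all $\ell$. By symmetry, $\chi(K\cap M)=\chi(K'\cap M)$.

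The ball $B(x,t)$, $0\le t<R$, fails to be $2\eps$-stable for $K$ only if $d_{K_I(2\eps)}(x)\le t<d_{K_I}(x)$ for some $I$. The same holds for $K'$. Thus, for every $x$,
\begin{equation}\label{badt}
\Ha^1\big(\{t\in[0,R)\mid\chi(K\cap B(x,t))\ne\chi(K'\cap B(x,t))\}\big)\le2^m\theta .
\end{equation}

Let $A_1,\dots,A_n$ list the sets $K_I$ with $|I|$ odd and the sets $K_I'$ with $|I|$ even. Let $B_1,\dots,B_n$ list the remaining ones. We pad both lists with empty sets so that $n=2^m$. Put $a_j=\min\{d_{A_j},R\}$ and $b_j=\min\{d_{B_j},R\}$, where $d_\emptyset=\infty$. Let $a_{(1)}\le\dots\le a_{(n)}$ and $b_{(1)}\le\dots\le b_{(n)}$ be the pointwise rearrangements. By Lemma \ref{nerve}, the difference of the Euler characteristics in \eqref{badt} is
\[
\#\{j\mid a_j(x)\le t\}-\#\{j\mid b_j(x)\le t\}.
\]
This is nonzero whenever $t$ lies strictly between $a_{(i)}(x)$ and $b_{(i)}(x)$ for some $i$. Hence $|a_{(i)}-b_{(i)}|\le2^m\theta$ everywhere.

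The functions
\[
v_j=\tfrac12(|x|^2-a_j^2)=\max\{v_{A_j},\tfrac12(|x|^2-R^2)\}
\]
are convex, with $v_\emptyset=-\infty$. The $i$th largest of them is $v_{(i)}=\frac12(|x|^2-a_{(i)}^2)$. It equals $S_i-S_{i-1}$, where $S_i=\max_{|J|=i}\sum_{j\in J}v_j$ is convex and has Lipschitz constant at most $C(q,\rho,m)$ on $B(0,\rho+R+2)$. Define $w_j$ and $w_{(i)}$ from the $b_j$ in the same way. Then $|v_{(i)}-w_{(i)}|\le R\,2^m\theta$.

Two locally Lipschitz functions have the same gradient almost everywhere on the set where they agree. So, for almost every $x$, the list $(\nabla v_{(i)}(x))_i$ is a permutation of $(\nabla v_j(x))_j$, and likewise for $w$.

Since monomials are linearly independent, there is a $\zeta\in C_c^\infty(0,R)$ such that $\omega_{d-l}\int\zeta(t)t^{d-l-1}\,dt$ equals $1$ for $l=k$ and $0$ for all other $l\in\{0,\dots,d-1\}$. Given $f$, put
\[
F(x,y)=\zeta(|x-y|)\,f\Big(y,\frac{x-y}{|x-y|}\Big),\qquad F(x,x)=0 .
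\]
Then $|F|_\alpha\le C|f|_\alpha$. Almost everywhere, $\nabla v_j(x)$ equals $p_{A_j}(x)$ if $d_{A_j}(x)<R$, and it equals $x$ otherwise. Let $\psi(x)=\min\{1,(\rho+R+1-|x|)_+\}$. By \eqref{steiner}, $\int\psi F(x,\nabla v_j)\,dx=\Lambda_k(A_j;f)$, and similarly for $w_j$ and $B_j$. Therefore
\[
\Lambda_k(K;f)-\Lambda_k(K';f)=\sum_{i=1}^n\int\psi\,\big(F(x,\nabla v_{(i)})-F(x,\nabla w_{(i)})\big)\,dx .
\]
Lemma \ref{key}, applied to each term, completes the proof.
\end{proof}

\begin{remark}\label{local}
In the setting of Theorem \ref{unionest}, suppose that $m$ and $\rho$ are known. Consider all $(q,4\eps)$-admissible unions $K'\subseteq B(0,\rho)$ of at most $m$ sets with $d_H(K',K_0)\le\eps$. Choose one for which $\theta_{K'}(4\eps)$ is at most twice the infimum. Since $K$ is a candidate and $d_H(K,K')\le2\eps$, Theorem \ref{unionstab} shows that $\Lambda_k(K';\cdot)$ estimates $\Lambda_k(K;\cdot)$ with error at most $C\theta_K(4\eps)^{\alpha/2}$ in $d_\alpha$. Unlike \eqref{Psi}, this is an existence statement and not an explicit formula.
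\end{remark}

\subsection{Sharpness}
The following example is a version of the comparison of a disc with an inscribed polygon in \cite{CCM}.

\begin{proposition}
For each $\alpha\in(0,2]$, the exponent $\alpha/2$ in Theorems \ref{main} and \ref{unionstab} cannot be increased, even for convex bodies.
\end{proposition}

\begin{proof}
Let $K=B(0,1)$, let $Y$ be a maximal $\eta$-separated subset of $S^{d-1}$, and let $P$ be the convex hull of $Y$. Comparing support functions gives $d_H(K,P)\le\eta^2/2$. Let $\beta$ be smooth, with support in $B(0,1/4)$ and $0\le\beta\le1=\beta(0)$. The function $f(y)=\eta^\alpha\sum_{z\in Y}\beta((y-z)/\eta)$ satisfies $|f|_\alpha\le C$ for $\eta\le1$.

The position marginal of $\Lambda_0(P;\cdot)$ is a probability measure on $Y$, so $\Lambda_0(P;f)=\eta^\alpha$. That of $\Lambda_0(K;\cdot)$ is uniform on $S^{d-1}$. The caps of radius $\eta/2$ about the points of $Y$ do not overlap, and $f$ is supported in the concentric caps of half that radius. Hence $\Lambda_0(K;f)\le\frac34\eta^\alpha$ for small $\eta$. The two measures therefore have $d_\alpha$-distance at least $c\,\eta^\alpha\ge c\,d_H(K,P)^{\alpha/2}$. This proves the claim for Theorem \ref{unionstab}. It follows for Theorem \ref{main} because $\Lambda_0(\,\cdot\,;f)$ is a fixed linear combination of the $\V_{R_l}^{0,0}(\,\cdot\,;f)$.
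\end{proof}

\begin{remark}
The modulus in Theorem \ref{unionest} is needed. Let $K$ be the union of two convex bodies that touch in one point, with $\theta_K(t)/t\to\infty$ as $t\to0_+$. Two touching balls are an example. On convex bodies, $V_1=\Phi_1^{0,0}$ is Minkowski additive and at least as large as the diameter. Hence
\[
V_1(K)-V_1(K^\eps)=V_1(K_{\{1,2\}}(\eps))-O(\eps)\ge\theta_K(\eps)-O(\eps).
\]
A fine finite net in $K^{\eps/2}$ is within distance $\eps$ of both $K$ and $K^\eps$. So every estimator has an error of order at least $\theta_K(\eps)\ge\theta_K(4\eps)/4$ for one of these two sets.
\end{remark}

\section{Application to digital images}\label{DI}
A compact set is \emph{topologically regular} if it is the closure of its interior. It is \emph{$\delta$-regular} if, in addition, both it and the closure of its complement have reach at least $\delta>0$. By \cite[Lemma 5.1]{HKS},
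\begin{equation}\label{dig}
d_H(K,K\cap a\La)=O(a)\qquad\text{as }a\to0_+
\end{equation}
if $K$ is $\delta$-regular, or topologically regular and polyconvex.

\subsection{Convergence for digital images}
The constant in \eqref{dig} depends on $K$, so it is not clear how to choose $\eps$ in \eqref{Psi}. We let the image decide, by a variant of Lepski's rule \cite{Lepski}. Fix $q=1$. For $a<1$, let $J=\lceil\frac12\log_2(1/a)\rceil$, and for $1\le j\le J$ put
\[
T_j=\Psi_{k,2^ja}^{r,s}(K\cap a\La),\qquad Q_j=j+\max_{j\le i\le J}\frac{|T_i-T_j|}{2^ia}.
\]
Let $j^*$ minimize $Q_j$, and define $\Psi_k^{r,s}(K\cap a\La)=T_{j^*}$. This estimator uses nothing but the image and $a$.

\begin{corollary}\label{digital}
Let $k\in\{0,\dots,d\}$ and $r,s\ge0$.
\begin{enumerate}
\item[(a)] If $K$ is $\delta$-regular or a convex body with interior points, and $R_d<\reach(K)$, then $\hat\Phi_k^{r,s}(K\cap a\La)=\Phi_k^{r,s}(K)+O(a)$.
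\item[(b)] The estimator $\Psi_k^{r,s}$ is multigrid convergent for all topologically regular polyconvex sets. Its error is $O(a)$ if $K$ has a representation by convex bodies with $\theta_K(t)=O(t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Corollary \ref{cor} and \eqref{dig}.

For (b), put $T=\Phi_k^{r,s}(K)$, and choose $j_0\ge1$ such that $d_H(K,K\cap a\La)\le2^{j_0}a$ for small $a$. For small $a$ we also have $J\ge j_0$ and $2^{J+2}a\le8\sqrt a\le t_0$. Theorem \ref{unionest} and Proposition \ref{examples}(a) give
\[
|T_i-T|\le C\theta_K(2^{i+2}a)\le4C\,2^i\theta_K(a),\qquad j_0\le i\le J.
\]
Since $\theta_K(a)\ge a$, it follows that $Q_{j^*}\le Q_{j_0}\le C'\theta_K(a)/a$.

If $j^*<j_0$, then $|T_{j^*}-T_{j_0}|\le2^{j_0}aQ_{j^*}$, and the error is $O(\theta_K(a))$. If $j^*\ge j_0$, then the error is at most $C\theta_K(2^{j^*+2}a)\le C\theta_K(8\sqrt a)$. In both cases it tends to zero. If $\theta_K(t)=O(t)$, then $j^*\le Q_{j^*}$ stays bounded, and the error is $O(a)$ in both cases.
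\end{proof}

\begin{remark}
The same rule removes the need to know the reach in (a). Let $T_j$ be the estimator $\hat\Phi_k^{r,s}$ with radii $R_0/j,\dots,R_d/j$. In $Q_j$, replace $2^i$ by a nondecreasing sequence $b_i$ that dominates the constant of Corollary \ref{cor} for the radii of $T_i$ and $\rho=i$. Then $|T_i-T|\le Cb_ia$ for all $i$ beyond some $j_0$ depending on $K$. So $Q_{j_0}$ and $j^*$ stay bounded, and the two cases above again give the error $O(a)$.
\end{remark}

\subsection{Lower bounds}
A \emph{digital estimator} is now any family of maps $E_a$, $a>0$, from finite subsets of $a\La$ to tensors. We write $E_a(K)$ for $E_a(K\cap a\La)$.

\begin{thm}\label{lower}
Let $(E_a)$ be a digital estimator.
\begin{enumerate}
\item[(a)] Suppose that $k+r\ge1$ and that $\Phi_k^{r,s}$ does not vanish on all convex bodies. Then there is a convex polytope $K$ with interior points such that $E_a(K)-\Phi_k^{r,s}(K)$ is not $o(a)$.
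\item[(b)] Let $\La=\Z^2$, and let $\gamma(a)>0$ tend to zero as $a\to0_+$. There is a union $K$ of two convex bodies with interior points such that $E_a(K)-\Phi_1^{0,0}(K)$ is not $O(\gamma(a))$.
\item[(c)] Let $\La=\Z^2$. There is a union $K$ of two topologically regular sets of positive reach, with finite intersection, such that $E_a(K)$ does not converge to $\Phi_0^{0,0}(K)=\chi(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $\Phi=\Phi_k^{r,s}$. By continuity, there is a polytope $P=\bigcap_i\{x\mid\langle x,w_i\rangle\le b_i\}$ with interior points such that $\Phi(P)\ne0$ and all $w_i$ lie in the dual lattice of $\La$. The image $\lambda P\cap a\La$ is determined by the integers $\lfloor\lambda b_i/a\rfloor$. So, for $a\le1$, the range $1\le\lambda\le2$ splits into at most $C/a$ intervals on which the image is constant. Since $\Phi$ is homogeneous of degree $k+r$,
\[
|\Phi(\lambda P)-\Phi(\lambda'P)|\ge|\lambda-\lambda'|\,|\Phi(P)|.
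\]
For each $\eta>0$, the set of $\lambda\in[1,2]$ with $|E_a(\lambda P)-\Phi(\lambda P)|\le\eta a$ therefore has measure at most $C'\eta$. By Fatou's lemma along $a=1/n$, the set of $\lambda$ for which the error is $o(a)$ is a null set.

For (b) and (c), let $g:[0,1]\to[0,\frac12]$ be continuous with $g(0)=0$, and put
\[
U_g=\{(x,y)\mid0\le x\le1,\ g(x)\le y\le1\},\qquad K_g=U_g\cup\big([0,1]\times[-1,0]\big).
\]
We use the following observation.
\begin{itemize}
\item[$(*)$] If $g$ and $\tilde g$ differ only at points where both are less than $a$, then $K_g\cap a\Z^2=K_{\tilde g}\cap a\Z^2$.
\end{itemize}

(b) Suppose that the error is $O(\gamma(a))$ for each $K_g$ with convex $g$. Put $c_n=2^{-n}$ and $g_n(x)=\max_{j\le n}\eta_j(x-c_j)_+$, where $\eta_1=\frac12$ and the other $\eta_j>0$ are chosen inductively. Given $g_n$, choose $a_n<1/n$ such that
\[
|E_{a_n}(K_{g_n})-V_1(K_{g_n})|<c_n/4,\qquad\gamma(a_n)<c_n/n .
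\]
Then choose $\eta_{n+1}<\min\{\eta_n,a_n,c_n/(4\pi)\}$.

The function $g=\sup_ng_n$ is convex, and $E_{a_n}(K_g)=E_{a_n}(K_{g_n})$ by $(*)$. The zero sets of $g_n$ and $g$ are $[0,c_n]$ and $\{0\}$. Moreover, $V_1$ is $\pi$-Lipschitz on planar convex bodies. By additivity,
\[
V_1(K_g)-V_1(K_{g_n})=c_n+V_1(U_g)-V_1(U_{g_n})\ge c_n-\pi\eta_{n+1}\ge\tfrac34c_n .
\]
So the error for $K_g$ at $a_n$ is at least $c_n/2>n\gamma(a_n)/2$, a contradiction.

(c) If $g$ is of class $C^{1,1}$, then $U_g$ has positive reach, by the theorem of Federer quoted in the proof of Proposition \ref{examples}. If $g$ has exactly $z$ zeros, then $\chi(K_g)=2-z$. Suppose that $E_a(K_g)\to\chi(K_g)$ for all such $g$. Fix a smooth function $\beta$ with support in $(\frac12,1)$ and $0\le\beta\le1$ that takes the value $1$ exactly once.

Start with $g_0(x)=x^2/2$ and $\xi_0=a_0'=1$. Suppose that $g_{n-1}$ is smooth, vanishes only at $0$, and equals $x^2/2$ on $[0,\xi_{n-1}/2]$. We obtain $g_n$ in three steps.
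\begin{enumerate}
\item Choose $a_n<a_{n-1}'/2$ with $E_{a_n}(K_{g_{n-1}})>\frac23$.
\item Choose $\xi_n<\min\{\xi_{n-1}/2,a_n\}$, and replace $g_{n-1}$ on $[0,\xi_n]$ by $\frac12x^2(1-\beta(x/\xi_n))$. The new function $\tilde g_n$ has two zeros. Choose $a_n'<a_n$ with $E_{a_n'}(K_{\tilde g_n})<\frac13$.
\item Add to $\tilde g_n$ a nonnegative smooth function that is positive at the new zero, has $C^2$-norm less than $a_n'/2$, and is supported in $(\xi_n/2,\xi_n)\cap\{\tilde g_n<a_n'/2\}$. Call the result $g_n$.
\end{enumerate}
Different rounds change the function on disjoint intervals, and the second derivatives are uniformly bounded by scaling. So $g=\lim g_n$ is of class $C^{1,1}$, and it vanishes only at $0$. Every change made after the choice of $a_n$, respectively $a_n'$, takes place below that height. By $(*)$, we have $E_{a_n}(K_g)>\frac23$ and $E_{a_n'}(K_g)<\frac13$ for all $n$, a contradiction.
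\end{proof}

The case $k=r=0$ is excluded in (a) because $\Phi_0^{0,s}$ is constant on convex bodies.

\section{Comparison to known estimators}\label{known}
Square root bounds were proved for curvature measures in \cite{CCM,CCLT}, for the Voronoi covariance measure in \cite{MOG}, for support measures of convex bodies in \cite{HS}, and for Voronoi tensor measures in \cite{HKS}. All of them use Lipschitz test functions, for which the exponent $\frac12$ cannot be improved in general. Theorem \ref{main} shows that this loss disappears for $C^{1,1}$ test functions, and in particular for the Minkowski tensors themselves. Corollary \ref{digital}(a) replaces the rate $O(\sqrt a)$ of \cite[Corollary 5.2]{HKS} by $O(a)$, which is optimal for convex bodies by Theorem \ref{lower}(a). The argument applies to every fixed linear combination of Voronoi tensors that is exact on the sets considered. This includes the least squares fit of \cite{HKP}, if the radii are fixed and the integrals are evaluated exactly.

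The finite difference estimator of \cite{HKP} converges for all finite unions of compact sets of positive reach, but it concerns the order $k=d-1$. Theorem \ref{lower}(c) shows that no method can cover all orders on this class. Theorem \ref{unionest} covers all orders on admissible unions.

The work closest to our second estimator is that of Cohen-Steiner and Commaret \cite{CSC}. The filtering of noise through the inclusion $K_0^\eps\subseteq K_0^{3\eps}$ is theirs. Their linear bounds concern intrinsic volumes and require positive $\mu$-reach for some $\mu>0$, a condition that already fails for two touching balls. In \cite{CSC2} they point out that their argument does not seem suited to going beyond intrinsic volumes, and they prove continuity of the normal cycle under a mass bound by a compactness method. Proposition \ref{crofton} is what carries their estimator over to tensors of every rank, and Theorem \ref{unionstab} gives a sharp rate for the support measures of admissible unions.

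Our results do not contain those of \cite{CSC}, since we do not treat general sets of positive $\mu$-reach. We have also not tried to optimize the dependence of the constants on $m$, or the cost of evaluating \eqref{Psi}.

\begin{thebibliography}{99}
\bibitem{AL} D. Attali and A. Lieutier, Geometry-driven collapses for converting a \v Cech complex into a triangulation of a nicely triangulable shape, \emph{Discrete Comput. Geom.} 54 (2015), 798--825.
\bibitem{BKRR} U. Bauer, M. Kerber, F. Roll and A. Rolle, A unified view on the functorial nerve theorem and its variations, \emph{Expo. Math.} 41 (2023).
\bibitem{CCLT} F. Chazal, D. Cohen-Steiner, A. Lieutier and B. Thibert, Stability of curvature measures, arXiv:0812.1390.
\bibitem{CCM} F. Chazal, D. Cohen-Steiner and Q. M\'erigot, Boundary measures for geometric inference, \emph{Found. Comput. Math.} 10 (2010), 221--240.
\bibitem{CLN} S. S. Chern, H. I. Levine and L. Nirenberg, Intrinsic norms on a complex manifold, in \emph{Global Analysis}, Univ. Tokyo Press, 1969, 119--139.
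\bibitem{CSC} D. Cohen-Steiner and A. Commaret, Persistent intrinsic volumes, arXiv:2407.14469.
\bibitem{CSC2} D. Cohen-Steiner and A. Commaret, Continuity of the normal cycle with respect to $C^0$ topologies, arXiv:2609.05732.
\bibitem{Fed} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.
\bibitem{Hoffman} A. J. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Res. Nat. Bur. Standards} 49 (1952), 263--265.
\bibitem{HKS} D. Hug, M. Kiderlen and A. M. Svane, Voronoi-based estimation of Minkowski tensors from finite point samples, \emph{Discrete Comput. Geom.} 57 (2017), 545--570. Numbering as in arXiv:1511.02394.
\bibitem{HKP} D. Hug, M. A. Klatt and D. Pabst, Minkowski tensors for point clouds and voxelized data: robust, asymptotically unbiased estimators, arXiv:2502.00092.
\bibitem{HLW} D. Hug, G. Last and W. Weil, A local Steiner-type formula for general closed sets and applications, \emph{Math. Z.} 246 (2004), 237--272.
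\bibitem{HS} D. Hug and R. Schneider, H\"older continuity for support measures of convex bodies, arXiv:1501.06214.
\bibitem{Knoerr} J. Knoerr, Smooth valuations on convex bodies and finite linear combinations of mixed volumes, preprint.
\bibitem{Lepski} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 454--466.
\bibitem{MOG} Q. M\'erigot, M. Ovsjanikov and L. Guibas, Voronoi-based curvature and feature estimation from point clouds, \emph{IEEE Trans. Vis. Comput. Graph.} 17 (2011), 743--756.
\bibitem{RZ} J. Rataj and M. Z\"ahle, \emph{Curvature Measures of Singular Sets}, Springer, 2019.
\bibitem{Svane} A. M. Svane, On multigrid convergence of local algorithms for intrinsic volumes, arXiv:1310.1783.
\end{thebibliography}

\end{document}
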